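\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\K}{\mathcal{C}}
\newcommand{\pid}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\f}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Span}[1]{\langle#1\rangle}
\newcommand{\ord}{\operatorname{ord}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{notaz}[thm]{Notation}
\newtheorem{es}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Identifiability of sums of powers and real folds]{Identifiability of sums of powers of forms and real folds}
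\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A form of degree $kd$ in $n+1$ variables can be written as a sum of $k$-th powers of forms of degree $d$. We ask when the shortest such decomposition of a general form is unique. For $d=1$ this happens only in the classical cases of Sylvester and Hilbert. We prove that for $d\geq 2$ it never happens if $k\neq 3$, in any number of variables, and that it happens for at most finitely many pairs $(n,d)$ if $k=3$. The proof produces a fold of the real Waring map, and it does not require the value of the generic rank.
\end{abstract}
\maketitle

\section*{Introduction}

This paper deals with the Waring problem for polynomial rings, in the form proposed by Fr\"oberg, Ottaviani and Shapiro \cite{FOS}. Fix integers $n,d\geq 1$ and $k\geq 2$, and a general form $F\in\C[x_0,\ldots,x_n]_{kd}$. We consider the decompositions
$$F=G_1^k+\ldots+G_r^k,$$
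with $G_i\in\C[x_0,\ldots,x_n]_d$. We call the triple $(n,d,k)$ \emph{identifiable} if, for some $r$, there is exactly one such decomposition up to the order of the summands $G_i^k$. In this case the decomposition is a canonical form for $F$.

For $d=1$ this is the classical question on sums of powers of linear forms. After the work of Mella \cite{Me}, Galuppi and Mella \cite[Theorem 1]{GM} proved that the identifiable triples with $d=1$ are exactly the following:
\begin{itemize}
\item[-] $(1,1,k)$ with $k$ odd, Sylvester's binary forms,
\item[-] $(3,1,3)$, Sylvester's pentahedron,
\item[-] $(2,1,5)$, Hilbert's ternary quintics.
\end{itemize}

Much less is known for $d\geq 2$. A general form is a sum of $k^n$ powers, \cite{FOS}. The least number of summands, called the generic rank, is predicted by a conjecture suggested by Ottaviani, \cite[Conjecture 1.2]{LORS}. The conjecture holds for binary forms, \cite{Re} \cite{LORS}, and Dinh and H\`a have recently treated ternary forms, \cite{DH}. Uniqueness has been studied for sums whose length is smaller than the generic rank, see \cite{CP} and the general criteria in \cite{MM} \cite{BC}. These results do not apply to a general $F$. Already for binary forms, the number of decompositions of a general $F$ is asked for in \cite[Problem E]{FLOS}. As far as we know, it had not been decided even in that case when this number is one.

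We solve the identifiability problem for all exponents $k\neq 3$, and we solve it for cubes up to finitely many cases.

\begin{thm}\label{th:main}
Let $n,d\geq 1$ and $k\geq 2$.
\begin{itemize}
\item[i)] If $k\neq 3$, then $(n,d,k)$ is identifiable if and only if either $(n,d)=(1,1)$ and $k$ is odd, or $(n,d,k)=(2,1,5)$.
\item[ii)] There are only finitely many identifiable triples $(n,d,3)$. The only one with $n\leq 2$ is $(1,1,3)$.
\end{itemize}
\end{thm}

We do not determine the finite list in ii), see Remark~\ref{rmk:left}.

The theorem is about complex forms, but we prove it over the real numbers. If a triple is identifiable then it is \emph{perfect}, that is
$$r(n,d,k):=\binom{n+kd}{n}\Big/\binom{n+d}{n}$$
is an integer. Moreover the Waring map $\Phi(G_1,\ldots,G_r)=\sum G_i^k$, with $r=r(n,d,k)$, is birational modulo its symmetries. Hence its critical values have codimension at least two, and they cannot separate an open set of real forms. We say that $\Phi$ has a \emph{real fold} if there are an open set $\Omega$ of real $r$-tuples and a connected open set $B$ of real forms such that $\Phi(\Omega)\cap B$ is nonempty, closed in $B$, and different from $B$. A real fold rules out identifiability, and we deduce Theorem~\ref{th:main} from the following statement.

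\begin{thm}\label{th:fold}
Let $(n,d,k)$ be a perfect triple with $d\geq 2$. The Waring map has a real fold in each of the following cases:
\begin{itemize}
\item[-] $k$ is even,
\item[-] $k\geq 5$ is odd,
\item[-] $k=3$ and $(n,d)$ lies outside a finite set.
\end{itemize}
\end{thm}

The proofs for $d=1$ in \cite{Me} and \cite{GM} rest on the Alexander--Hirschowitz theorem \cite{AH} and on the geometry of linear systems with assigned double points. For $d\geq 2$ the corresponding linear systems are not complete, and in general it is not even known whether $\Phi$ is dominant. Our arguments avoid this question.

For even $k$ a fold is given by the positivity of even powers. The main work is for odd $k=2m+1$, where we have to create positivity. We let all the summands collapse to a single power $G_0^k$. In the limit the Waring map records the moments of a measure with $r$ atoms, and the moments of order at most $2m$ satisfy a linear inequality. Equality holds exactly for the measures supported on a finite grid. If the moment vectors of the grid span a space of dimension at least $r$, then we can place the atoms so that none of them escapes, and a fold appears. The problem is thus reduced to a bound for this dimension, which we obtain from the quadratic equations of the Veronese variety.

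For cubes the grid is a single point and a different argument is needed. When $n$ is large with respect to $d$, positivity forces the summands to vanish on a linear space, and there we can prove that their tangent spaces are independent. In the remaining range there are only finitely many perfect triples.

Several ingredients have precedents in other settings. Gortler, Healy and Thurston \cite{GHT} obtained second solutions in rigidity theory from a real proper map whose bad values have codimension two. Nonnegative polynomials vanishing on a grid give lower bounds for the number of atoms in moment problems, see di Dio and Kummer \cite{DK}. Collapsing points are used in \cite{GM} to bound a sectional genus. For cubes we use the stationarity argument of \AA dlandsvik \cite{Ad}, in the equivariant form of Blomenhofer and Casarotti \cite{BC}, and Landau's step functions \cite{La}.

The paper is organized as follows. Section~\ref{sec:not} fixes the notation, shows that a real fold excludes identifiability, and treats even exponents. In Section~\ref{sec:limit} we compute the limit of collapsing summands and give a criterion for a fold in terms of the grid. In Section~\ref{sec:rank} we check the criterion for all odd $k\geq 5$. In Section~\ref{sec:cubes} we study cubes and conclude the proofs of Theorems~\ref{th:fold} and~\ref{th:main}.

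\section{Notations and preliminaries}\label{sec:not}

\begin{notaz}
Let $S=\C[x_0,\ldots,x_n]$, with $n\geq 1$. We write $S_e$ for the space of forms of degree $e$, and
$$N_e:=\dim S_e=\binom{n+e}{n}.$$
If a vector space $V$ is defined over $\R$, we denote by $V^\R$ its real points. On real vector spaces we always use the Euclidean topology and a fixed norm.
\end{notaz}

Assume that a general form in $S_{kd}$ has a unique decomposition with $r$ summands. Then the map $(G_1,\ldots,G_r)\mapsto\sum G_i^k$ is dominant and generically finite, so $rN_d=N_{kd}$. Therefore identifiable triples are perfect. For a perfect triple we always set
\begin{equation}\label{eq:r}
r:=r(n,d,k)=\frac{N_{kd}}{N_d}=\prod_{i=1}^n\frac{kd+i}{d+i}=\prod_{i=d+1}^{kd}\frac{n+i}{i},
\end{equation}
and we denote by $\Phi:(S_d)^r\to S_{kd}$ the Waring map.

\begin{rmk}
By Equation~(\ref{eq:r}), a triple is perfect if $k\equiv 1$ modulo $(n+d)!/d!$, and also if $n\equiv 0$ modulo $(kd)!/d!$. So every pair $(n,d)$, and every pair $(d,k)$, occurs in infinitely many perfect triples.
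\end{rmk}

\begin{dfn}
A \emph{real fold} of $\Phi$ is a pair $(\Omega,B)$, where $\Omega\subset(S_d^\R)^r$ is open, $B\subset S_{kd}^\R$ is open and connected, and $\Phi(\Omega)\cap B$ is nonempty, closed in $B$, and different from $B$.
\end{dfn}

We use identifiability only through the following lemma.

\begin{lem}\label{lem:critical}
Let $(n,d,k)$ be identifiable. Then the critical values of $\Phi$ are contained in a Zariski closed set $\Delta\subset S_{kd}$ of codimension at least $2$.
\end{lem}
\begin{proof}
Let $\Gamma$ be the finite group that permutes the $G_i$ and multiplies them by $k$-th roots of unity. We have a factorization
$$\Phi:(S_d)^r\stackrel{\pi}{\longrightarrow}Y:=(S_d)^r/\Gamma\stackrel{\psi}{\longrightarrow}S_{kd}.$$
The variety $Y$ is normal. The general fiber of $\Phi$ is a single orbit, so $\psi$ is birational. The fixed locus of a nontrivial element of $\Gamma$ has codimension at least $N_d\geq 2$. Hence $\pi$ is \'etale in codimension one.

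Since $\Phi$ is dominant, its critical locus is the zero set of a nonzero Jacobian determinant. Let $\Theta$ be an irreducible component of this hypersurface, and assume that the closure $D$ of $\Phi(\Theta)$ is a divisor. Then $\oo_{Y,\pi(\Theta)}$ and $\oo_{S_{kd},D}$ are discrete valuation rings of the same field, and the first dominates the second. Therefore they coincide, and $\psi$ is a local isomorphism at the general point of $\pi(\Theta)$. It follows that $\Phi$ is \'etale at the general point of $\Theta$, a contradiction.
\end{proof}

\begin{pro}\label{pro:criterion}
Let $(n,d,k)$ be perfect. If $\Phi$ has a real fold, then $(n,d,k)$ is not identifiable.
\end{pro}
\begin{proof}
Assume that the triple is identifiable and that $(\Omega,B)$ is a real fold. Let $\Delta$ be as in Lemma~\ref{lem:critical}. The real points of $\Delta$ form a closed set which is a finite union of real submanifolds of codimension at least $2$. Hence $B':=B\setminus\Delta$ is connected and dense in $B$.

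The set $\Phi(\Omega)\cap B'$ is closed in $B'$ by hypothesis. It is open by the inverse function theorem. It is nonempty, because the nonempty real open set $\Omega\cap\Phi^{-1}(B)$ is Zariski dense in $(S_d)^r$, while $\Phi^{-1}(\Delta)$ is a proper Zariski closed subset. Therefore $B'\subset\Phi(\Omega)$. Since $\Phi(\Omega)\cap B$ is closed in $B$ we get $B\subset\Phi(\Omega)$, a contradiction.
\end{proof}

Even exponents are now immediate.

\begin{pro}\label{pro:even}
Let $(n,d,k)$ be perfect, with $k$ even. Then $\Phi$ has a real fold.
\end{pro}
\begin{proof}
Take $\Omega=(S_d^\R)^r$ and $B=S_{kd}^\R$. If $F=\sum G_i^k$ with real $G_i$, then $|G_i|^k\leq F$ on the unit sphere of $\R^{n+1}$. So $\Phi:\Omega\to B$ is proper and its image is closed. The image contains only nonnegative forms.
\end{proof}

\section{Limit of collapsing summands}\label{sec:limit}

In this section and in the next one $k=2m+1$, with $m\geq 2$.

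\begin{construction}[The grid]\label{con:grid}
Let $G_0$ be a product of $d$ pairwise non proportional real linear forms, $H$ the hypersurface $G_0=0$, and $\nu:=N_d-1$. The hypersurface $H$ is reduced and its real smooth points are Zariski dense in it. So we may choose vectors $p_1,\ldots,p_\nu\in\R^{n+1}$, representing smooth points of $H$, such that the evaluations at the $p_a$ form a basis of $(S_d/\Span{G_0})^*$. Choose $E_1,\ldots,E_\nu\in S_d^\R$ with $E_a(p_b)=\delta_{ab}$, and set $E_0:=G_0$. Then $E_0,\ldots,E_\nu$ is a basis of $S_d$.

Let
$$R_0:=\C,\qquad R_s:=S_{sd}/G_0S_{(s-1)d}\ \mbox{ for } s\geq 1,\qquad R:=\bigoplus_{s=0}^{2m}R_s.$$
Note that $\dim R=N_{2md}$, and that an element of $R_s$ has a well defined value at each $p_a$. For $y\in\R^\nu$ set $h_y:=\sum_{a=1}^\nu y_aE_a$ and
$$v(y):=\left(1,[h_y],[h_y^2],\ldots,[h_y^{2m}]\right)\in R^\R.$$
The \emph{grid} is the finite set $\Sigma:=\{0,1,\ldots,m-1\}^\nu$. Its \emph{rank} is the dimension of the linear span of $v(\Sigma)$.

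Let $q(t):=t(t-1)\cdots(t-m+1)$ and write $q(t)^2=\sum_{s=0}^{2m}c_st^s$. Define a real linear functional on $R$ by
$$\ell(u_0,\ldots,u_{2m}):=\sum_{a=1}^\nu\sum_{s=0}^{2m}c_su_s(p_a).$$
Then
\begin{equation}\label{eq:positive}
\ell(v(y))=\sum_{a=1}^\nu q(y_a)^2.
\end{equation}
In particular $\ell(v(y))\geq 0$, with equality if and only if $y\in\Sigma$.
\end{construction}

The vector $v(y)$ is a limit of $k$-th powers, after a rescaling.

\begin{construction}[Collapsing to $G_0^k$]\label{con:collapse}
For $0\leq s\leq k$ fix a linear section $\sigma_s:R_s\to S_{sd}$ of the quotient map, defined over $\R$. Every $F\in S_{kd}$ can be written uniquely as
$$F=\sum_{s=0}^kG_0^{k-s}\sigma_s(F_s),\qquad F_s\in R_s.$$
For $\eps>0$ consider the surjective linear map
$$T_\eps:S_{kd}^\R\to R^\R,\qquad T_\eps(F):=\left(\eps^{-s}\binom{k}{s}^{-1}F_s\right)_{0\leq s\leq 2m},$$
and set $v_\eps(y):=T_\eps\left((G_0+\eps h_y)^k\right)$.
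\end{construction}

\begin{lem}\label{lem:estimates}
There are positive constants $\eta,\rho,c$, independent of $\eps$, with the following properties:
\begin{itemize}
\item[a)] if $\eps|y|\leq\eta$, then the component of $v_\eps(y)$ in $R_0$ is at least $1/2$,
\item[b)] if $\eps|y|\leq\eta$ and $|y|\geq\rho$, then $\ell(v_\eps(y))\geq c\,|v_\eps(y)|$.
\end{itemize}
Moreover $v_\eps\to v$ uniformly on bounded sets as $\eps\to 0$.
\end{lem}
\begin{proof}
Let $F=(G_0+\eps h_y)^k$. The term $\binom{k}{j}\eps^jG_0^{k-j}h_y^j$ contributes to $F_s$ only for $s\leq j$, and its contribution to $F_j$ is $\binom{k}{j}\eps^j[h_y^j]$. Hence the component of $v_\eps(y)-v(y)$ in $R_s$ is
$$\sum_{j=s+1}^k\eps^{j-s}P_{s,j}(y),$$
where $P_{s,j}$ is a homogeneous polynomial map of degree $j$, independent of $\eps$. For $\eps|y|\leq 1$ this component has norm at most $C\eps|y|^{s+1}$, for a constant $C$. This gives the uniform convergence. For $s=0$ it gives a), if $\eta$ is small.

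By Equation~(\ref{eq:positive}) there are $\rho\geq 1$ and $c_1>0$ such that $\ell(v(y))\geq 2c_1|y|^{2m}$ for $|y|\geq\rho$. There is also a constant $C_1$ such that, for $|y|\geq\rho$ and $\eps|y|\leq\eta\leq 1$,
$$|v_\eps(y)-v(y)|\leq C_1\eta|y|^{2m}\qquad\mbox{and}\qquad|v_\eps(y)|\leq C_1|y|^{2m}.$$
For small $\eta$ we get $\ell(v_\eps(y))\geq c_1|y|^{2m}$, and b) holds with $c=c_1/C_1$.
\end{proof}

We can now state the criterion for odd exponents.

\begin{pro}\label{pro:grid}
Let $(n,d,k)$ be perfect. If the rank of the grid is at least $r$, then $\Phi$ has a real fold.
\end{pro}
\begin{proof}
Choose $\xi_1,\ldots,\xi_r\in\Sigma$ such that $v(\xi_1),\ldots,v(\xi_r)$ are linearly independent. Their positive combinations form an $r$-dimensional cone, and $\Sigma$ is finite. So there are $\omega_1,\ldots,\omega_r>0$ such that
$$z:=\sum_{i=1}^r\omega_iv(\xi_i)$$
is not a linear combination of $r-1$ vectors of $v(\Sigma)$. Note that $\ell(z)=0$.

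Let $\eta,\rho$ be as in Lemma~\ref{lem:estimates}. Consider the set of weighted configurations
$$\K_\eps:=\left\{(w_i,y^{(i)})_{1\leq i\leq r}\in(\R\times\R^\nu)^r\ :\ w_i\geq 0,\ \eps|y^{(i)}|\leq\eta\right\},$$
and let $\K_\eps^\circ$ be the subset where all the inequalities are strict. Define
$$f_\eps:\K_\eps\to R^\R,\qquad f_\eps:=\sum_{i=1}^rw_iv_\eps(y^{(i)}).$$
By a) in Lemma~\ref{lem:estimates} there is a constant $W$, independent of $\eps$, such that
\begin{equation}\label{eq:weights}
|f_\eps-z|\leq 1\quad\Longrightarrow\quad w_1+\ldots+w_r\leq W.
\end{equation}

\begin{claim}\label{cl:noescape}
There is $\delta\in(0,1)$ such that, for all $\eps\leq\delta$, every point of $\K_\eps$ with $|f_\eps-z|<\delta$ lies in $\K_\eps^\circ$.
\end{claim}
\begin{proof}[Proof of the Claim]
Otherwise there are a sequence $\eps\to 0$ and points of $\K_\eps\setminus\K_\eps^\circ$ along which $f_\eps\to z$. By (\ref{eq:weights}) we may assume that each $w_i$ has a limit $\bar w_i$. Passing to a further subsequence, we may assume that each index $i$ is of one of two kinds: either $|y^{(i)}|>\rho$ along the whole sequence, or $y^{(i)}$ has a limit $\bar y^{(i)}$ with $|\bar y^{(i)}|\leq\rho$.

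Consider the numbers $w_i\,\ell(v_\eps(y^{(i)}))$. For an index of the first kind they are nonnegative, by b) in Lemma~\ref{lem:estimates}. For an index of the second kind they tend to $\bar w_i\,\ell(v(\bar y^{(i)}))\geq 0$. Their sum tends to $\ell(z)=0$, so each of them tends to $0$.

For an index of the first kind, b) now gives $w_iv_\eps(y^{(i)})\to 0$. For an index of the second kind, Equation~(\ref{eq:positive}) gives either $\bar w_i=0$ or $\bar y^{(i)}\in\Sigma$. Thus $z=\sum\bar w_iv(\bar y^{(i)})$, where the sum runs over the indices of the second kind with $\bar w_i>0$, and all the points in this sum lie in $\Sigma$. By the choice of $z$ all $r$ indices occur. Then for small $\eps$ we have $w_i>0$ and $\eps|y^{(i)}|<\eta$ for every $i$, a contradiction.
\end{proof}

To a point of $\K_\eps$ we associate the real forms
$$G_i:=w_i^{1/k}\left(G_0+\eps h_{y^{(i)}}\right),\qquad 1\leq i\leq r,$$
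so that $T_\eps(\Phi(G_1,\ldots,G_r))=f_\eps$. Let $\Omega$ be the set of $r$-tuples associated to $\K_\eps^\circ$. It is open because $E_0,\ldots,E_\nu$ is a basis of $S_d^\R$. Let
$$B:=\left\{F\in S_{kd}^\R\ :\ |T_\eps(F)-z|<\delta\right\},$$
a convex open set. We show that $(\Omega,B)$ is a real fold for small $\eps\leq\delta$.

The set $\Phi(\Omega)\cap B$ is nonempty, since $\sum\omega_iv_\eps(\xi_i)\to z$.

Let $\Omega'$ be the compact set of $r$-tuples associated to the points of $\K_\eps$ with $\sum w_i\leq W$. By (\ref{eq:weights}) and Claim~\ref{cl:noescape} we have $\Phi(\Omega)\cap B=\Phi(\Omega')\cap B$. This set is closed in $B$.

Finally fix $z'\in R^\R$ with $|z'-z|<\delta$ and $\ell(z')<0$. This is possible because $\ell\neq 0$ and $\ell(z)=0$. Let $\theta(\eps)$ be the maximum of $|\ell(v_\eps(y)-v(y))|$ for $|y|\leq\rho$. By (\ref{eq:positive}), (\ref{eq:weights}) and b), every $F\in\Phi(\Omega)\cap B$ satisfies
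$$\ell(T_\eps(F))\geq-W\theta(\eps).$$
Since $\theta(\eps)\to 0$, for small $\eps$ the nonempty set $T_\eps^{-1}(z')\subset B$ does not meet $\Phi(\Omega)$.
\end{proof}

\section{The rank bound}\label{sec:rank}

We keep the notation of Construction~\ref{con:grid}. Our goal is to prove that the hypothesis of Proposition~\ref{pro:grid} always holds for $d\geq 2$. We bound the space of linear functionals that vanish on $v(\Sigma)$, by showing that their leading parts are supported at the points $p_a$.

For $0\leq s\leq 2m$ let $K_s\subset R_s^*$ be the space of functionals that vanish on all the products
$$E_1^{\alpha_1}\cdots E_\nu^{\alpha_\nu}\qquad\mbox{with}\quad\sum\alpha_a=s\quad\mbox{and}\quad\alpha_1,\ldots,\alpha_\nu\leq m-1.$$
The products of degree $s$ in $E_1,\ldots,E_\nu$ span $R_s$, so $K_s=0$ for $s<m$.

\begin{lem}\label{lem:Ks}
For $m\leq s\leq 2m$ we have
$$\dim K_s\leq\nu\binom{n-1+s-m}{n-1}.$$
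\end{lem}
\begin{proof}
Consider the surjective homomorphism
$$\C[e_0,\ldots,e_\nu]\to\bigoplus_{j\geq 0}S_{jd},\qquad e_a\mapsto E_a.$$
Its kernel $\mathcal{I}$ is the ideal of a Veronese variety, and it is generated by quadrics. Evaluating at $p_a$, we see that the monomial $e_a^2$, for $a\geq 1$, does not occur in any quadric of $\mathcal{I}$.

In this proof $a,b$ denote indices in $\{1,\ldots,\nu\}$, while $i,j$ denote indices in $\{0,\ldots,\nu\}$. We regard $K_s$ as the space of functionals on $\C[e_0,\ldots,e_\nu]_s$ that vanish on $\mathcal{I}_s$, on the monomials divisible by $e_0$, and on the monomials divisible by no $e_a^m$. Let $K_{s,a}\subset K_s$ be the subspace of functionals that vanish on every monomial not divisible by $e_a^m$.

Let $\pid_a\subset S$ be the ideal of the point $[p_a]$, and set $l:=s-m+1$. The space $(\pid_a)_d$ is spanned by the $E_i$ with $i\neq a$. The monomials of degree $s$ not divisible by $e_a^m$ are those with at least $l$ factors different from $e_a$, so their images span $(\pid_a^l)_{sd}$. Therefore $K_{s,a}$ is dual to the part of degree $sd$ of $S/((G_0)+\pid_a^l)$. Since $(s-1)d\geq l-1$, the forms of degree $(s-1)d$ and those of degree $sd$ realize all jets of order $l-1$ at $[p_a]$. So this part is isomorphic to $\oo_{H,[p_a]}/\mm^l$, where $\mm$ is the maximal ideal. The point is smooth on $H$, hence
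$$\dim K_{s,a}=\binom{n-1+s-m}{n-1}.$$
The lemma is then a consequence of the following.

\begin{claim}
$K_s=K_{s,1}+\ldots+K_{s,\nu}$.
\end{claim}
\begin{proof}[Proof of the Claim]
Let $\lambda\in K_s$. A monomial of degree $s$ is divisible by at most one $e_a^m$, unless $s=2m$ and the monomial is $e_a^me_b^m$ with $a\neq b$. We first decide how to split the value of $\lambda$ on these exceptional monomials.

Assume $s=2m$ and fix $a<b$. Define two functionals on $S_{2d}$ by
$$\f(F):=\lambda\left((E_aE_b)^{m-1}F\right),\qquad\f'(F):=\f(F)-\sum_{i\notin\{0,a,b\}}\f(E_i^2)F(p_i).$$
They agree on $E_iE_j$ for $i\neq j$, and on $E_0^2$. If $i,j\notin\{a,b\}$ and $i\neq j$, then $\f(E_iE_j)=0$, because $\lambda\in K_s$ and $m\geq 2$. Also $\f(E_0^2)=0$. It follows that $\f'(E_iE_j)=0$ for all $i,j\notin\{a,b\}$. In other words $\f'$ vanishes on the products of two elements of $(\pid_a\cap\pid_b)_d$.

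These products span $(\pid_a^2\cap\pid_b^2)_{2d}$. To see this, choose coordinates in which $[p_a]$ and $[p_b]$ are the first two coordinate points. Then $(\pid_a^2\cap\pid_b^2)_{2d}$ is spanned by the monomials in which $x_0$ and $x_1$ have exponent at most $2d-2$. Splitting every exponent as evenly as possible, we write such a monomial as a product of two monomials of degree $d$ in which $x_0$ and $x_1$ have exponent at most $d-1$. Therefore we may write
$$\f'=\f_{ab}+\f_{ba},$$
where $\f_{ab}$ vanishes on $(\pid_a^2)_{2d}$ and $\f_{ba}$ vanishes on $(\pid_b^2)_{2d}$.

Now let $m\leq s\leq 2m$ be arbitrary. Define a functional $\lambda_a$ by its values on the monomials $M$ of degree $s$:
$$\lambda_a(M):=\begin{cases}
0&\mbox{if $e_a^m$ does not divide $M$},\\
\f_{ab}(E_aE_b)&\mbox{if $M=e_a^me_b^m$ with $b\neq a$},\\
\lambda(M)&\mbox{otherwise}.
\end{cases}$$
Then $\lambda=\sum_a\lambda_a$, and each $\lambda_a$ vanishes on the monomials divisible by $e_0$. We are left to show that $\lambda_a(MQ)=0$ for every monomial $M$ of degree $s-2$ and every quadric $Q\in\mathcal{I}$. There are three cases.

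Assume that $e_a^{m-1}$ does not divide $M$. Since $e_a^2$ does not occur in $Q$, no monomial of $MQ$ is divisible by $e_a^m$. So $\lambda_a(MQ)=0$.

Assume that $e_a^{m-1}$ divides $M$, and that $e_b^{m-1}$ does not divide $M$ for any $b\neq a$. By the first case $\lambda_b(MQ)=0$ for $b\neq a$. So $\lambda_a(MQ)=\lambda(MQ)=0$.

In the remaining case $s=2m$ and $M=(e_ae_b)^{m-1}$ for some $b\neq a$. We check that
$$\lambda_a(Me_ie_j)=\f_{ab}(E_iE_j)$$
for every monomial $e_ie_j\neq e_a^2$. If $i,j\neq a$, both sides vanish. For $e_ae_b$ this is the definition of $\lambda_a$. For $e_ae_j$ with $j\notin\{a,b\}$ we have $E_aE_j\in\pid_b^2$, hence
$$\lambda_a(Me_ae_j)=\f(E_aE_j)=\f'(E_aE_j)=\f_{ab}(E_aE_j).$$
Therefore $\lambda_a(MQ)=\f_{ab}(Q(E_0,\ldots,E_\nu))=0$.
\end{proof}
Adding the dimensions of the spaces $K_{s,a}$ we conclude.
\end{proof}

\begin{pro}\label{pro:rank}
The rank of the grid is at least $N_{2md}-(N_d-1)N_m$.
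\end{pro}
\begin{proof}
We use the following case of the Combinatorial Nullstellensatz, \cite[Theorem 1.2]{Al}. If a polynomial of degree $s$ vanishes on $\{0,\ldots,m-1\}^\nu$, then it contains no monomial of degree $s$ with all exponents at most $m-1$.

Let $\lambda=(\lambda^{(0)},\ldots,\lambda^{(2m)})\in R^*$ be a nonzero functional vanishing on $v(\Sigma)$, and let $s$ be the largest index with $\lambda^{(s)}\neq 0$. The polynomial $\lambda(v(y))$ vanishes on $\Sigma$, and its part of top degree is
$$\lambda^{(s)}([h_y^s])=\sum_{|\alpha|=s}\frac{s!}{\alpha_1!\cdots\alpha_\nu!}\,\lambda^{(s)}([E_1^{\alpha_1}\cdots E_\nu^{\alpha_\nu}])\,y^\alpha.$$
Hence $\lambda^{(s)}\in K_s$. Filtering by $s$ and using Lemma~\ref{lem:Ks}, we see that the annihilator of $v(\Sigma)$ has dimension at most
$$\sum_{s=m}^{2m}\dim K_s\leq\nu\sum_{j=0}^m\binom{n-1+j}{n-1}=(N_d-1)N_m.$$
Since $\dim R=N_{2md}$ the statement follows.
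\end{proof}

\begin{es}
Let $(n,d,k)=(2,2,5)$, so that $r=66/6=11$. The grid is $\{0,1\}^5$ and its rank is at least $45-5\cdot 6=15$. Hence a general ternary form of degree $10$ is not uniquely a sum of $11$ fifth powers of quadrics. In Hilbert's case $(2,1,5)$ we have $r=7$, while the grid has only $4$ points.
\end{es}

It remains to compare the bound with $r$.

\begin{lem}\label{lem:numbers}
Let $(n,d,2m+1)$ be perfect, with $d,m\geq 2$. Then
$$r\leq N_{2md}-(N_d-1)N_m.$$
\end{lem}
\begin{proof}
Assume first $n=1$. The right hand side is $d(m-1)+1$, and
$$r=2m+1-\frac{2m}{d+1}.$$
In particular $d+1$ divides $2m$. If $d\geq 3$, then $r\leq 2m\leq 3(m-1)+1$. If $d=2$, then $3$ divides $m$ and $r\leq 2m-1=2(m-1)+1$.

Assume now $n\geq 2$. Dividing by $N_{2md}$, we have to prove that
\begin{equation}\label{eq:goal}
\alpha_n+\left(1-\frac{1}{N_d}\right)\beta_n\leq 1,
\end{equation}
where
$$\alpha_n:=\frac{N_{kd}}{N_dN_{2md}}=\prod_{i=1}^n\frac{i(kd+i)}{(d+i)(2md+i)},\qquad
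\beta_n:=\frac{N_dN_m}{N_{2md}}=\prod_{i=1}^n\frac{(d+i)(m+i)}{i(2md+i)}.$$
We have $(d+i)(2md+i)=i(kd+i)+2md^2$, so $\alpha_n$ decreases with $n$. Since $k/2m\leq 5/4$,
$$\alpha_2\leq\frac{25}{16}\binom{d+2}{2}^{-1}\leq\frac{25}{96}.$$
Set $u:=md$. Then $u\geq 4$ and $d+m\leq u$. So the $i$-th factor of $\beta_n$ is at most
$$\frac{(i+1)u+i^2}{2iu+i^2}.$$
This is at most $1$ for every $i$, at most $4/5$ for $i=2$, and at most $25/33$ for $i=3$.

For $n=2$ we have $N_d\geq 6$, and the left hand side of (\ref{eq:goal}) is at most
$$\frac45+\frac{1}{N_d}\left(\frac{25}{16}-\frac45\right)\leq\frac45+\frac{61}{480}<1.$$
For $n\geq 3$ it is at most $\frac{25}{96}+\frac{20}{33}<1$.
\end{proof}

Propositions~\ref{pro:grid} and~\ref{pro:rank}, together with Lemma~\ref{lem:numbers}, give the result of this section.

\begin{pro}\label{pro:odd}
Let $(n,d,k)$ be perfect, with $d\geq 2$ and $k\geq 5$ odd. Then $\Phi$ has a real fold.\qed
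\end{pro}

\section{Cubes and proof of Theorem~\ref{th:main}}\label{sec:cubes}

In the first two subsections $k=3$ and $d\geq 2$. We distinguish two ranges according to the ratio $n/d$. We have made no attempt to optimize the constant that separates them.

\subsection{Many variables}
Assume that $(n,d,3)$ is perfect and $n\geq 2^{72}d$. Set
$$t:=28d,\qquad I:=(x_t,\ldots,x_n)\subset S,\qquad J:=I_d.$$
Thus $J$ is the space of forms of degree $d$ vanishing on a linear space of projective dimension $t-1$. Its codimension in $S_d$ is
\begin{equation}\label{eq:e}
e:=\binom{t-1+d}{d}\geq 28^d.
\end{equation}
The next proof adapts the stationarity argument of \cite{Ad} and \cite{BC} to the stabilizer of $I$.

\begin{lem}\label{lem:direct}
For general $G_1,\ldots,G_r\in J$ the sum $G_1^2J+\ldots+G_r^2J$ is direct.
\end{lem}
\begin{proof}
Let $c:=\dim J=N_d-e$, and write $W(G_1,\ldots,G_j):=\sum_{i=1}^jG_i^2J$. Let $a_j$ be the dimension of
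\begin{equation}\label{eq:intersection}
W(G_1,\ldots,G_j)\cap G^2J
\end{equation}
for general $G_1,\ldots,G_j,G\in J$. The sequence $a_j$ is nondecreasing and bounded by $c$. Assume that the statement fails. Then $a_{r-1}>0$, so there is an index $j<r+c$ with $a_j=a_{j+1}>0$.

Let $U\subset J^j$ be the Zariski open set where $W$ has maximal dimension, and let $V$ be the intersection of the spaces $W(G_1,\ldots,G_j)$ over all points of $U$. Since $a_j=a_{j+1}$, the space (\ref{eq:intersection}) does not change if we add a general form to the list $G_1,\ldots,G_j$. For the same reason it does not change if we then remove one of the $G_i$. Repeating this $j$ times, we see that it is contained in $W(G_1',\ldots,G_j')$ for general $G_1',\ldots,G_j'$. This containment is a closed condition on $U$. Hence $V$ contains the space (\ref{eq:intersection}).

In particular $V$ contains a form $G^2G'$, with $G\in J$ general and $0\neq G'\in J$. We have $G\notin I^2$ and $G'\notin I^{d+1}$, so $G^2G'\notin I^{d+3}$.

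The space $V$ is invariant under the group of linear substitutions preserving $I$. Let $A_l\subset S_{3d}$ be the span of the monomials of degree $l$ in $x_t,\ldots,x_n$. The $A_l$ are irreducible and pairwise non isomorphic modules for the subgroup $\mathrm{GL}_t\times\mathrm{GL}_{n+1-t}$. So $V$ is a sum of some of them, and it contains $A_l$ for some $l\leq d+2$. Moreover $V$ is stable under $x_n\partial/\partial x_0$, which maps $A_l$ nontrivially to $A_{l+1}$ for $l<3d$. We conclude that $V\supset(I^{d+2})_{3d}$.

Set $\gamma:=\dim(S/I^{d+2})_{3d}$. We have obtained
$$N_{3d}-\gamma\leq\dim V\leq jc<(r+c)c\leq N_{3d}-re+N_d^2,$$
that is
\begin{equation}\label{eq:contradiction}
re<N_d^2+\gamma.
\end{equation}

A monomial of degree $3d$ has at most $3^{3d}$ ordered factorizations into three monomials. Hence both $N_d^3$ and $N_{d-1}N_dN_{d+1}$ are at most $27^dN_{3d}$, and therefore
$$N_d^2\leq 27^dr,\qquad N_{d-1}N_{d+1}\leq 27^dr.$$
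A monomial of degree $3d$ outside $I^{d+2}$ is the product of a monomial of degree at most $d+1$ in $x_t,\ldots,x_n$ and a monomial of degree at most $3d$ in $x_0,\ldots,x_{t-1}$. So
$$\gamma\leq N_{d+1}\binom{t+3d}{3d}\leq 2^{31d}N_{d+1}.$$
Since $d\geq 2$ we have $N_{d-1}\geq(n/d)^{d-1}\geq 2^{36d}\geq 27^d\cdot 2^{31d}$. This yields $\gamma\leq r$. By (\ref{eq:e}) we get $N_d^2+\gamma\leq(27^d+1)r\leq re$, which contradicts (\ref{eq:contradiction}).
\end{proof}

\begin{pro}\label{pro:cubes}
Let $(n,d,3)$ be perfect, with $d\geq 2$ and $n\geq 2^{72}d$. Then $\Phi$ has a real fold.
\end{pro}
\begin{proof}
Choose a finite set $Z\subset\R^{n+1}$ of points with $x_0=1$ and $x_t=\ldots=x_n=0$, such that $J$ is the space of forms of degree $d$ vanishing on $Z$. Write $\partial:=\partial/\partial x_n$ and set
$$P:=\left\{G\in S_d^\R\ :\ \partial G(p)>0\mbox{ for all }p\in Z\right\},\qquad\ell(F):=\sum_{p\in Z}\partial F(p).$$
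The functional $\ell$ is nonzero on $S_{3d}^\R$. For $G\in P$ we have
$$\ell(G^3)=3\sum_{p\in Z}G(p)^2\,\partial G(p)\geq 0,$$
with equality if and only if $G\in J$.

The set $P\cap J$ is open in $J^\R$ and contains $x_0^{d-1}x_n$, so it is Zariski dense in $J$. By Lemma~\ref{lem:direct} there is a point $g\in(P\cap J)^r$ at which $\Phi_{|J^r}$ is an immersion. Let $F:=\Phi(g)$. Since $\ell(F)=0$, every preimage of $F$ in $P^r$ lies in $J^r$. Hence $g$ is isolated in the real fiber over $F$.

Let $\Omega$ be an open ball centered at $g$, whose closure $\overline\Omega$ lies in $P^r$ and contains no other preimage of $F$. Let $B$ be an open ball centered at $F$ and disjoint from the compact set $\Phi(\overline\Omega\setminus\Omega)$. Then $\Phi(\Omega)\cap B=\Phi(\overline\Omega)\cap B$ contains $F$ and is closed in $B$. It is contained in the half space $\ell\geq 0$, while $B$ is not.
\end{proof}

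\subsection{Few variables}
In the complementary range the obstruction is arithmetic.

\begin{lem}\label{lem:finite}
There are only finitely many perfect triples $(n,d,3)$ with $n<2^{72}d$.
\end{lem}
\begin{proof}
We first bound the ratio $n/d$ from below.

\begin{claim}\label{cl:ratio}
There is an absolute constant $C$ such that $d\leq Cn$ for every perfect triple $(n,d,3)$.
\end{claim}
\begin{proof}[Proof of the Claim]
In the first product of Equation~(\ref{eq:r}) we cancel $d+j$ against $3d+3j$, for $j\leq n/3$. This gives
$$r=3^{\lfloor n/3\rfloor}\frac{A}{D},\qquad A:=\prod_{1\leq i\leq n,\ 3\nmid i}(3d+i),\qquad D:=\prod_{n/3<j\leq n}(d+j).$$
Both $A$ and $D$ have $u:=n-\lfloor n/3\rfloor$ factors. Since $r$ is an integer, we have $\ord_3D\leq n$, and $\ord_pD\leq\ord_pA$ for every prime $p\neq 3$.

Let $p\neq 3$ be a prime. For $i,j$ as above we have
$$0<3(d+j)-(3d+i)<3n.$$
So the least power of $p$ exceeding $3n$ cannot divide both a factor of $A$ and a factor of $D$. The factors of $D$ are consecutive integers, and those of $A$ form at most two arithmetic progressions of difference $3$. Hence in either product at most $u/p^a+2$ factors are divisible by $p^a$. It follows that
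$$\ord_pD=\min\{\ord_pA,\ord_pD\}\leq\sum_{a\geq 1,\ p^a\leq 3n}\left(\frac{u}{p^a}+2\right).$$
We now use the estimates of Mertens and Chebyshev, see \cite[Chapter XXII]{HW},
$$\sum_{p^a\leq x}\frac{\log p}{p^a}=\log x+O(1),\qquad\sum_{p^a\leq x}\log p=O(x).$$
They give $u\log d\leq\log D\leq u\log n+O(n)$. Since $u\geq 2n/3$ the Claim follows.
\end{proof}

Assume that the lemma fails. By Claim~\ref{cl:ratio} there is a sequence of perfect triples with $d\to\infty$ and $n/d\to\alpha$, for some real number $\alpha>0$. Consider the $\Z^2$-periodic function
$$f(x,y):=\lfloor x+3y\rfloor+\lfloor y\rfloor-\lfloor 3y\rfloor-\lfloor x+y\rfloor.$$
We have
$$r=\frac{(n+3d)!\,d!}{(3d)!\,(n+d)!},$$
so Legendre's formula gives $\ord_pr=f(n/p,d/p)$ for every prime $p$ with $p^2>n+3d$.

Choose $\tau$ slightly larger than $1/(\alpha+3)$, so that
$$1<(\alpha+3)\tau<2,\qquad 3\tau<1,\qquad(\alpha+1)\tau<1.$$
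Then $f=-2-1+1+1=-1$ in a neighborhood of $(-\alpha\tau,-\tau)$. There are integers $T\geq 1$ with $\alpha T$ arbitrarily close to an integer. By periodicity we may therefore choose $T$ such that $f=-1$ in a neighborhood of $(\alpha\theta,\theta)$, where $\theta:=T-\tau>0$.

By the prime number theorem we may choose, along our sequence, primes $p$ with $d/p\to\theta$. Then $n/p\to\alpha\theta$, and for large $d$ we have $p^2>n+3d$ and $\ord_pr=-1$. This contradicts the integrality of $r$.
\end{proof}

\subsection{Conclusion}
We can now prove the statements in the Introduction.

\begin{proof}[Proof of Theorem~\ref{th:fold}]
Even exponents are covered by Proposition~\ref{pro:even}, and odd exponents $k\geq 5$ by Proposition~\ref{pro:odd}. For $k=3$, Lemma~\ref{lem:finite} shows that Proposition~\ref{pro:cubes} applies to all but finitely many perfect triples with $d\geq 2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
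For $d=1$ the identifiable triples are those listed in the Introduction, by \cite[Theorem 1]{GM}. Let $(n,d,k)$ be identifiable with $d\geq 2$. Then it is perfect and, by Proposition~\ref{pro:criterion}, the map $\Phi$ has no real fold. By Theorem~\ref{th:fold} we have $k=3$ and $(n,d)$ lies in a finite set.

Finally assume $n\leq 2$. By Equation~(\ref{eq:r}), $d+1$ divides $(3d+1)(3d+2)$, which is congruent to $2$ modulo $d+1$. This is impossible for $d\geq 2$.
\end{proof}

\begin{rmk}\label{rmk:left}
The cases left open are the finitely many perfect triples $(n,d,3)$ with $d\geq 2$ and $3\leq n<2^{72}d$. They include $(4,2,3)$, with $r=14$, and $(3,3,3)$, with $r=11$. We do not know whether any of them is identifiable.
\end{rmk}

\begin{thebibliography}{FLOS}

\bibitem[Ad]{Ad} B. \AA dlandsvik, \emph{Varieties with an extremal number of degenerate higher secant varieties}, J. Reine Angew. Math. \textbf{392} (1988), 16--26.

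\bibitem[AH]{AH} J. Alexander, A. Hirschowitz, \emph{Polynomial interpolation in several variables}, J. Algebraic Geom. \textbf{4} (1995), 201--222.

\bibitem[Al]{Al} N. Alon, \emph{Combinatorial Nullstellensatz}, Combin. Probab. Comput. \textbf{8} (1999), 7--29.

\bibitem[BC]{BC} A. Taveira Blomenhofer, A. Casarotti, \emph{Nondefectivity of invariant secant varieties}, arXiv:2312.12335.

\bibitem[CP]{CP} A. Casarotti, E. Postinghel, \emph{Waring identifiability for powers of forms via degenerations}, Proc. Lond. Math. Soc., doi:10.1112/plms.12579, arXiv:2301.05276.

\bibitem[DK]{DK} P. J. di Dio, M. Kummer, \emph{The multidimensional truncated moment problem: Carath\'eodory numbers from Hilbert functions}, Math. Ann. \textbf{380} (2021), 267--291.

\bibitem[DH]{DH} T. H. Dinh, T. H. H\`a, \emph{Frobenius dilation of Hilbert functions, Demailly's conjecture, and varieties of powers}, arXiv:2609.06767.

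\bibitem[FLOS]{FLOS} R. Fr\"oberg, S. Lundqvist, A. Oneto, B. Shapiro, \emph{Algebraic stories from one and from the other pockets}, Arnold Math. J. \textbf{4} (2018), 137--160, arXiv:1801.01692.

\bibitem[FOS]{FOS} R. Fr\"oberg, G. Ottaviani, B. Shapiro, \emph{On the Waring problem for polynomial rings}, Proc. Natl. Acad. Sci. USA \textbf{109} (2012), 5600--5602.

\bibitem[GM]{GM} F. Galuppi, M. Mella, \emph{Identifiability of homogeneous polynomials and Cremona transformations}, J. Reine Angew. Math. \textbf{757} (2019), 279--308, arXiv:1606.06895.

\bibitem[GHT]{GHT} S. J. Gortler, A. D. Healy, D. P. Thurston, \emph{Characterizing generic global rigidity}, Amer. J. Math. \textbf{132} (2010), 897--939.

\bibitem[HW]{HW} G. H. Hardy, E. M. Wright, \emph{An introduction to the theory of numbers}, sixth edition, Oxford University Press, 2008.

\bibitem[La]{La} E. Landau, \emph{Sur les conditions de divisibilit\'e d'un produit de factorielles par un autre}, Nouv. Ann. Math. (3) \textbf{19} (1900), 344--362.

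\bibitem[LORS]{LORS} S. Lundqvist, A. Oneto, B. Reznick, B. Shapiro, \emph{On generic and maximal $k$-ranks of binary forms}, J. Pure Appl. Algebra \textbf{223} (2019), 2062--2079, arXiv:1711.05014.

\bibitem[MM]{MM} A. Massarenti, M. Mella, \emph{Bronowski's conjecture and the identifiability of projective varieties}, arXiv:2210.13524.

\bibitem[Me]{Me} M. Mella, \emph{Singularities of linear systems and the Waring problem}, Trans. Amer. Math. Soc. \textbf{358} (2006), 5523--5538.

\bibitem[Re]{Re} B. Reznick, \emph{Some new canonical forms for polynomials}, Pacific J. Math. \textbf{266} (2013), 185--220, arXiv:1203.5722.

\end{thebibliography}

\end{document}
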